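\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\as}{\stackrel{a.s.}{\longrightarrow}}

\begin{document}

\title[A short proof for urns with multiple drawing]{A short proof of the central limit theorems for urns with random multiple drawing and random addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the limit theorems of Crimaldi, Louis and Minelli for a two-color urn whose sample sizes and reinforcement factors are random. For equal reinforcement means, these theorems state that the proportion of one color has a limit without atoms, and that its fluctuations are Gaussian in the sense of almost sure conditional convergence and, jointly with the empirical mean, of stable convergence. The proportion and its logarithm are driven by one martingale difference, divided by a {\em monotone} number of balls, and delaying this denominator by one step costs only a {\em telescoping} error. We need no preliminary growth estimate for the two colors, and we quote no martingale central limit theorem.
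\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

In a process with \emph{reinforcement}, outcomes that were frequent in the past are favored in the future. The basic example is the urn of Eggenberger and P\'olya~\cite{EP}, whose many descendants are surveyed in~\cite{Pem}. In a \emph{randomly reinforced} urn, the number of added balls is random, with a law depending on the color drawn. If the two laws have the same mean, the proportion $Z_n$ of the first color has a random limit $Z$, whose distribution is seldom explicit. One then asks how $Z_n$ fluctuates around $Z$ and whether $Z$ has atoms.
\smallskip

For one draw per step, May and Flournoy~\cite{MF} excluded atoms at $0$ and $1$. Aletti, May and Secchi~\cite{AMS} proved a central limit theorem (CLT) in the almost sure conditional form of~\cite{Cr09}, and deduced that there are no other atoms. A general framework, which also covers the empirical mean, was built in~\cite{BCPR11}.
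\smallskip

Urns with \emph{multiple drawing} and random addition were studied in~\cite{ALS} for a constant sample size, and in~\cite{AP,Cr16} for a random sample size and a factor common to both colors. Crimaldi, Louis and Minelli~\cite{CLM} allow a random sample size and two factors, which may be correlated and may depend on time. Their main result is the CLT for equal means \cite[Th.~3.9 and~3.13]{CLM}. It is completed by the absence of atoms \cite[Th.~3.8 and~3.15]{CLM}, which makes the Gaussian limit for $Z_n$ non-degenerate. The almost sure results were later extended to several colors and unbounded factors in~\cite{YHLB}.
\smallskip

The proof in~\cite{CLM} has two strands. For the CLTs, one bounds the drift of $Z_n$ by summing over the hypergeometric law and finds the limits of two sums of squares term by term. One then applies a general theorem from~\cite{BCPR11,BCPR15}, which rests in turn on the martingale CLTs of~\cite{Cr09,CLP}. To exclude $Z\in\{0,1\}$, one shows successively that both colors are drawn infinitely often, that ratios of powers of the two counts are eventually supermartingales, that both counts grow polynomially, and that the logarithm of their ratio has summable drift and variance. The paper~\cite{YHLB} also establishes divergence and polynomial growth of the counts.
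\smallskip

Here we prove the same theorems, under the same assumptions, by a direct route. Let $H_n$ be the number of balls of the first color and $S_n$ the total number. For equal means, there is a martingale difference $\xi_n$, bounded by a constant $C^2$, such that
$$
Z_n-Z_{n-1}=\frac{\xi_n}{S_n}\qquad\mbox{and}\qquad
\ln Z_n-\ln Z_{n-1}\geq\frac{\xi_n}{H_n}\,.
$$
The denominators are not known at time $n-1$. They are monotone, however, so replacing them by their previous values produces errors that telescope. The second relation then shows that
$$
\ln(1/Z_n)+C^2/H_n
$$
is a non-negative supermartingale. This gives the convergence of $Z_n$ and $0<Z<1$ in one step. The first relation writes $Z_n-Z$ as the tail of a martingale, up to a deterministic $O(1/n)$. The limit variances are read off from a splitting of $\xi_n$ into two orthogonal terms, and a single estimate of characteristic functions yields both CLTs.
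\smallskip

Several ingredients are borrowed. Taking logarithms of the counts is a familiar device~\cite{PV,MF,Tar,Zh}, and supermartingales built on the reciprocal of a count appear in~\cite{ZHCC}. What we add is the explicit correction $C^2/H_n$, which absorbs the remainder path by path and makes growth estimates unnecessary. Lemma~\ref{gauss} is the classical compensated exponential argument (see~\cite{Br,HH}) combined with a lemma of Blackwell and Dubins~\cite{BD}. For bounded increments it takes a few lines, and we prove it in full. The summation by parts for the empirical mean comes from~\cite{BCPR11}, and the idea of excluding interior atoms through the conditional CLT comes from~\cite{AMS}.

We use four textbook facts without proof: the almost sure convergence of non-negative supermartingales and of $L^2$-bounded martingales; the strong law of large numbers for uniformly bounded martingale differences; L\'evy's upward theorem for conditional expectations; and L\'evy's continuity theorem.
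\smallskip

Section~\ref{model} describes the model and introduces $\xi_n$. Section~\ref{results} contains the results: almost sure convergence in Subsection~\ref{sub-as}, the CLTs in Subsection~\ref{sub-clt}, and the absence of atoms in Subsection~\ref{sub-atoms}. Two brief appendices prove the estimate of characteristic functions and translate it into the two modes of convergence.

\section{The model}
\label{model}

We keep the notation of~\cite{CLM}. The urn starts with $a\geq1$ balls of color A and $b\geq1$ balls of color B. At step $n\geq1$ we sample $N_n$ balls without replacement, of which $X_n$ have color A. The sample is put back, along with $A_n$ new A-balls for each sampled A-ball and $B_n$ new B-balls for each sampled B-ball. So the number $H_n$ of A-balls and the total number $S_n$ start from $H_0=a$, $S_0=a+b$ and have increments
$$
\Delta H_n=A_nX_n,\qquad \Delta S_n=A_nX_n+B_n(N_n-X_n).
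$$
The quantities of interest are
$$
Z_n=\frac{H_n}{S_n}\qquad\mbox{and}\qquad
M_n=\frac1n\sum_{j=1}^n\frac{X_j}{N_j}\,.
$$
All variables live on $(\Omega,\mathcal A,P)$. Let $\F_n=\sigma(N_j,X_j,A_j,B_j:\,j\leq n)$, with $\F_0$ trivial and $\F_\infty=\bigvee_n\F_n$, and let
$$
\G_{n-1}=\F_{n-1}\vee\sigma(N_n),\qquad
\HH_{n-1}=\G_{n-1}\vee\sigma(A_n,B_n).
$$
The assumptions are the following.
\begin{itemize}
\item[(A1)] $N_n$ takes values in $\{1,\dots,S_{n-1}\}$.
\item[(A2)] Given $\G_{n-1}$, the law of $X_n$ is hypergeometric with parameters $N_n$, $S_{n-1}$, $H_{n-1}$.
\item[(A3)] $A_n$ and $B_n$ are positive integers, and $[A_n,B_n]$ is independent of $\G_{n-1}\vee\sigma(X_n)$.
\end{itemize}
We also adopt the standing assumption of~\cite{CLM} that $A_n\vee B_n\vee N_n\leq C$ for a constant $C$. It gives
\begin{equation}\label{size}
1\leq\Delta S_n\leq C^2,\qquad n+2\leq S_n\leq a+b+C^2n.
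\end{equation}
Throughout, the constants implied by $O(\cdot)$ are \emph{deterministic}.
\smallskip

Put $\rho_n=Z_{n-1}(1-Z_{n-1})$ and $Y_n=X_n-N_nZ_{n-1}$. By (A3), the law of $X_n$ given $\HH_{n-1}$ is still the one in (A2). We need only its mean and variance:
\begin{equation}\label{moments}
\begin{split}
E[Y_n\,|\,\HH_{n-1}]&=0,\\
E[Y_n^2\,|\,\HH_{n-1}]&=\rho_nN_n\frac{S_{n-1}-N_n}{S_{n-1}-1}=\rho_nN_n+O(1/n).
\end{split}
\end{equation}
Next, put $\xi_n=\Delta H_n-Z_{n-1}\Delta S_n$. Since $H_{n-1}=Z_{n-1}S_{n-1}$ and $0\leq\Delta H_n\leq\Delta S_n$, we have
\begin{equation}\label{increment}
Z_n-Z_{n-1}=\frac{\xi_n}{S_n},\qquad |\xi_n|\leq\Delta S_n\leq C^2.
\end{equation}
Substituting $X_n=Y_n+N_nZ_{n-1}$ separates the sampling noise from the reinforcement noise:
\begin{equation}\label{split}
\xi_n=R_nY_n+\rho_nN_n(A_n-B_n),\quad\mbox{where } R_n=(1-Z_{n-1})A_n+Z_{n-1}B_n.
\end{equation}
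Here everything on the right except $Y_n$ is $\HH_{n-1}$-measurable. Writing $m_{A,n}=E[A_n]$ and $m_{B,n}=E[B_n]$, we obtain
\begin{equation}\label{drift}
E[\xi_n\,|\,\G_{n-1}]=\rho_nN_n(m_{A,n}-m_{B,n}).
\end{equation}

\section{Asymptotic results}
\label{results}

Suppose that $m_{A,n}\to m_A$ and $m_{B,n}\to m_B$. As in~\cite{CLM}, we distinguish two cases:
\begin{itemize}
\item[1)] $m_A>m_B$;
\item[2)] $m_{A,n}=m_{B,n}=m_n$ for every $n$, with limit $m$.
\end{itemize}
The following lemma holds path by path and serves for both.

\begin{lemma}\label{lag}
Let $\Lambda_n=\ln(1/Z_n)+C^2/H_n$. Then
$$
Z_n-Z_{n-1}=\frac{\xi_n}{S_{n-1}}+O(1/n^2)
\qquad\mbox{and}\qquad
\Lambda_n-\Lambda_{n-1}\leq-\frac{\xi_n}{H_{n-1}}\,.
$$
\end{lemma}

\begin{proof}
For any positive non-decreasing sequence $(D_n)$,
$$
\left|\frac{\xi_n}{D_n}-\frac{\xi_n}{D_{n-1}}\right|\leq\frac{C^2}{D_{n-1}}-\frac{C^2}{D_n}\,.
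$$
For $D_n=S_n$ the right side is at most $C^4/n^2$ by~\eqref{size}, so the first claim follows from~\eqref{increment}. For the second, use $\ln x\leq x-1$, then~\eqref{increment}, then the inequality above with $D_n=H_n$:
\[
\ln\frac{Z_{n-1}}{Z_n}\leq\frac{Z_{n-1}-Z_n}{Z_n}=-\frac{\xi_n}{H_n}
\leq-\frac{\xi_n}{H_{n-1}}+\frac{C^2}{H_{n-1}}-\frac{C^2}{H_n}\,.\qedhere
\]
\end{proof}

\subsection{Almost sure convergence}
\label{sub-as}

\begin{theorem}\label{th-as}
The sequence $(Z_n)$ converges almost surely to a random variable $Z$. In case 1), $Z=1$ almost surely. In case 2), $0<Z<1$ almost surely.
\end{theorem}

\begin{proof}
Each $\Lambda_n$ is non-negative and bounded. By Lemma~\ref{lag} and~\eqref{drift},
\begin{equation}\label{super}
E[\Lambda_n-\Lambda_{n-1}\,|\,\F_{n-1}]\leq
-(m_{A,n}-m_{B,n})\,E[N_n\,|\,\F_{n-1}]\,\frac{1-Z_{n-1}}{S_{n-1}}\,.
\end{equation}
In both cases $(\Lambda_n)$ is therefore a supermartingale from some deterministic time on, and it has a finite limit almost surely. The monotone sequence $C^2/H_n$ converges too. Hence $Z_n\as Z$ with $Z>0$.

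In case 2), exchanging the colors gives $1-Z>0$.

In case 1), $m_{A,n}-m_{B,n}$ is eventually bounded below by a positive constant. Taking expectations in~\eqref{super} and summing shows that $\sum_n(1-Z_n)/S_n$ has finite mean. Since $\sum_n1/S_n=+\infty$ by~\eqref{size}, this forces $Z=1$.
\end{proof}

\begin{remark}
In case 2) we have not used condition~\eqref{ass-N} below, which is assumed in \cite[Th.~3.8]{CLM}. Moreover, $(\Lambda_n)$ is then a supermartingale from time $0$, so Fatou's lemma gives the explicit bound $E[\ln(1/Z)]\leq\ln(1+b/a)+C^2/a$.
\end{remark}

\begin{proposition}\label{prop-S}
Suppose that, for some random variable $N$,
\begin{equation}\label{ass-N}
E[N_n\,|\,\F_{n-1}]\as N.
\end{equation}
Then $S_n/n\as N[m_AZ+m_B(1-Z)]$. In case 2), this limit is $mN\geq1$.
\end{proposition}

\begin{proof}
By~\eqref{moments} and (A3),
$$
E[\Delta S_n\,|\,\F_{n-1}]=E[N_n\,|\,\F_{n-1}]\,\bigl[m_{A,n}Z_{n-1}+m_{B,n}(1-Z_{n-1})\bigr],
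$$
which tends to the stated limit. The martingale differences $\Delta S_n-E[\Delta S_n\,|\,\F_{n-1}]$ are uniformly bounded, so their averages tend to $0$ almost surely.
\end{proof}

\subsection{Central limit theorems for equal means}
\label{sub-clt}

The two modes of convergence used below are recalled in Appendix~\ref{app-stable}.

\begin{theorem}\label{th-clt1}
In case 2), suppose that~\eqref{ass-N} holds, that $E[N_n^2\,|\,\F_{n-1}]\as Q$ for some random variable $Q$, and that
$$
E[A_n^2]\to q_A,\qquad E[B_n^2]\to q_B,\qquad E[A_nB_n]\to q_{AB}.
$$
Then $\sqrt n(Z_n-Z)\to\mathcal N(0,V)$ in the sense of almost sure conditional convergence with respect to $(\F_n)$, where
\begin{equation*}
\begin{split}
V=\frac{Z(1-Z)}{(mN)^2}\Bigl\{&N\bigl[(1-Z)^2q_A+Z^2q_B+2Z(1-Z)q_{AB}\bigr]\\
&+Z(1-Z)\,Q\,\bigl[q_A+q_B-2q_{AB}\bigr]\Bigr\}.
\end{split}
\end{equation*}
\end{theorem}

\begin{remark}\label{rem-V}
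The first square bracket is at least $1$, because $A_n,B_n\geq1$. The second equals $\lim_nE[(A_n-B_n)^2]\geq0$. Hence $V\geq Z(1-Z)/(m^2N)>0$ almost surely, by Theorem~\ref{th-as}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-clt1}]
Put $\zeta_n=n\xi_n/S_{n-1}$. By \eqref{size}, \eqref{increment} and~\eqref{drift}, these are $(\F_n)$-martingale differences bounded by $C^2$. Summing the first relation of Lemma~\ref{lag} gives
\begin{equation}\label{tail}
Z_n-Z=-\sum_{j>n}\frac{\zeta_j}{j}+O(1/n).
\end{equation}
Now square~\eqref{split}. By~\eqref{moments} the cross term has conditional mean zero, and
$$
E[\xi_n^2\,|\,\HH_{n-1}]=\rho_nN_nR_n^2+\rho_n^2N_n^2(A_n-B_n)^2+O(1/n).
$$
Conditioning on $\G_{n-1}$ replaces $A_n^2$, $B_n^2$, $A_nB_n$ by their means. Conditioning next on $\F_{n-1}$ replaces $N_n$, $N_n^2$ by their conditional means. Thus $E[\xi_n^2\,|\,\F_{n-1}]\as(mN)^2V$ and, by Proposition~\ref{prop-S},
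\begin{equation}\label{var-zeta}
E[\zeta_n^2\,|\,\F_{n-1}]\as V.
\end{equation}
Fix $t\in\mathbb R$ and apply Lemma~\ref{gauss} with $k_n=n$ and $d_{n,j}=-t\sqrt n\,\zeta_j/j$. There $T_n=t\sqrt n(Z_n-Z)+O(n^{-1/2})$ by~\eqref{tail}. Also $W_n\as t^2V$, by~\eqref{var-zeta} and $n\sum_{j>n}j^{-2}\to1$. We obtain
\begin{equation}\label{cf}
E\bigl[e^{it\sqrt n(Z_n-Z)}\,|\,\F_n\bigr]\as e^{-t^2V/2}.
\end{equation}
By~\eqref{tail} and orthogonality, $E[n(Z_n-Z)^2\,|\,\F_n]=O(1)$, so Lemma~\ref{criterion}(ii) completes the proof.
\end{proof}

\begin{theorem}\label{th-clt2}
Add to the hypotheses of Theorem~\ref{th-clt1} that $E[N_n^{-1}\,|\,\F_{n-1}]\as L$ for some random variable $L$, and let $U=V+Z(1-Z)(L-2/N)$. Then
$$
\bigl[\sqrt n(M_n-Z_n),\,\sqrt n(Z_n-Z)\bigr]\longrightarrow
\mathcal N(0,U)\otimes\mathcal N(0,V)\quad\mbox{stably}.
$$
In particular, $\sqrt n(M_n-Z)\to\mathcal N(0,U+V)$ stably.
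\end{theorem}

\begin{proof}
The variables $\eta_n=Y_n/N_n-\zeta_n$ are uniformly bounded $(\F_n)$-martingale differences. Since $nZ_n=\sum_{j\leq n}[Z_{j-1}+j(Z_j-Z_{j-1})]$, Lemma~\ref{lag} gives
\begin{equation}\label{head}
n(M_n-Z_n)=\sum_{j=1}^n\Bigl[\frac{Y_j}{N_j}-j(Z_j-Z_{j-1})\Bigr]
=\sum_{j=1}^n\eta_j+O(1+\ln n).
\end{equation}
By~\eqref{moments} and~\eqref{split}, the conditional means of $(Y_n/N_n)^2$ and $\xi_nY_n/N_n$ given $\HH_{n-1}$ are $\rho_n/N_n$ and $\rho_nR_n$, up to $O(1/n)$. As $E[R_n\,|\,\F_{n-1}]=m_n$, it follows that
$$
E[\eta_n^2\,|\,\F_{n-1}]=\rho_nE[N_n^{-1}\,|\,\F_{n-1}]-\frac{2n\rho_nm_n}{S_{n-1}}
+E[\zeta_n^2\,|\,\F_{n-1}]+O(1/n)\as U.
$$
Fix $s,t\in\mathbb R$ and apply Lemma~\ref{gauss} with $k_n=\lfloor n^{1/4}\rfloor$ and
$$
d_{n,j}=\frac{s\,\eta_j}{\sqrt n}\quad(k_n<j\leq n),\qquad
d_{n,j}=-\frac{t\sqrt n\,\zeta_j}{j}\quad(j>n).
$$
Then $W_n\as s^2U+t^2V$ and, by~\eqref{tail} and~\eqref{head},
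$$
T_n=s\sqrt n(M_n-Z_n)+t\sqrt n(Z_n-Z)+O(n^{-1/4}).
$$
So the conditional characteristic function of the pair given $\F_{k_n}$, evaluated at $(s,t)$, tends almost surely to $e^{-(s^2U+t^2V)/2}$. Lemma~\ref{criterion}(i) gives the joint convergence, and adding the two components gives the last claim.
\end{proof}

\subsection{Distribution of the limit proportion for equal means}
\label{sub-atoms}

\begin{theorem}\label{th-atoms}
Under the hypotheses of Theorem~\ref{th-clt1}, the law of $Z$ has no atoms.
\end{theorem}

\begin{proof}
Fix $z\in[0,1]$ and let $p_n=P(Z=z\,|\,\F_n)$. On $\{Z=z\}$, the variable $e^{i\sqrt n(Z_n-Z)}$ agrees with $e^{i\sqrt n(Z_n-z)}$, which is $\F_n$-measurable and has modulus one. Therefore
$$
\bigl|E[e^{i\sqrt n(Z_n-Z)}\,|\,\F_n]\bigr|\geq p_n-(1-p_n).
$$
Almost surely on $\{Z=z\}$, the right side tends to $1$ by L\'evy's upward theorem. The left side tends almost surely to $e^{-V/2}<1$, by~\eqref{cf} and Remark~\ref{rem-V}. Hence $P(Z=z)=0$.
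\end{proof}

\appendix

\section{An auxiliary result}
\label{app-gauss}

\begin{lemma}\label{gauss}
Let $k_n\to+\infty$ be integers and let $c$ be a constant. For each $n$, let $(d_{n,j})_{j>k_n}$ be real $(\F_j)$-martingale differences with $|d_{n,j}|\leq c\sqrt n/(n\vee j)$. Put
$$
T_n=\sum_{j>k_n}d_{n,j},\qquad W_n=\sum_{j>k_n}E[d_{n,j}^2\,|\,\F_{j-1}].
$$
If $W_n\as W$, then $E[e^{iT_n}\,|\,\F_{k_n}]\as e^{-W/2}$.
\end{lemma}

\begin{proof}
Fix $n$ and write $d_j=d_{n,j}$, $\sigma_j^2=E[d_j^2\,|\,\F_{j-1}]$ and $c_j=c\sqrt n/(n\vee j)$. We have $\sum_jc_j^2\leq2c^2$ and $\sum_jc_j^3\leq2c^3/\sqrt n$. In particular, the series $T_n$ converges almost surely, and the products
$$
\Pi_l=\prod_{k_n<j\leq l}e^{id_j+\sigma_j^2/2}\qquad(l\geq k_n)
$$
are bounded in modulus by $e^{c^2}$. Taylor's formula gives
$$
e^{id_l+\sigma_l^2/2}=1+id_l+\tfrac12(\sigma_l^2-d_l^2)+O(c_l^3),
$$
so $E[\Pi_l-\Pi_{l-1}\,|\,\F_{l-1}]=O(c_l^3)$, with constants depending only on $c$. Summing over $l$ and using dominated convergence,
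\begin{equation}\label{compensated}
E\bigl[e^{iT_n}e^{W_n/2}\,|\,\F_{k_n}\bigr]=1+O(n^{-1/2}).
\end{equation}

It remains to take the factor $e^{W_n/2}$ out of the expectation. Since $W$ is bounded and $\F_\infty$-measurable, $J_n=E[e^{W/2}\,|\,\F_{k_n}]\as e^{W/2}$. So the uniformly bounded variables $\varepsilon_n=|e^{W_n/2}-J_n|$ tend to $0$ almost surely. For each $p$, L\'evy's upward theorem gives
$$
\limsup_nE[\varepsilon_n\,|\,\F_{k_n}]\leq
\lim_nE\Bigl[\sup_{l\geq p}\varepsilon_l\,\Big|\,\F_{k_n}\Bigr]=\sup_{l\geq p}\varepsilon_l,
$$
whence $E[\varepsilon_n\,|\,\F_{k_n}]\as0$. We may therefore replace $e^{W_n/2}$ by $J_n$ in~\eqref{compensated}, which yields $J_n\,E[e^{iT_n}\,|\,\F_{k_n}]\as1$.
\end{proof}

\section{Stable and almost sure conditional convergence}
\label{app-stable}

Let $\Gamma_n$ be random vectors in $\mathbb R^r$, and let $K$ be a kernel, that is, a random probability measure on $\mathbb R^r$. One says that $\Gamma_n\to K$ \emph{stably} if
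$$
E[f(\Gamma_n)\,|\,F]\longrightarrow E\Bigl[\int f\,dK\,\Big|\,F\Bigr]
$$
for all bounded continuous $f$ and all $F\in\mathcal A$ with $P(F)>0$. One speaks of \emph{almost sure conditional convergence} with respect to $(\F_n)$ if $E[f(\Gamma_n)\,|\,\F_n]\as\int f\,dK$ for all such $f$. See~\cite{Cr09,CLP,HH} for background. The following criteria are standard.

\begin{lemma}\label{criterion}
Let the $\Gamma_n$ be $\F_\infty$-measurable, let $k_n\to+\infty$, and let $\widehat K$ be the (random) characteristic function of $K$. Suppose that $E[e^{i\theta\cdot\Gamma_n}\,|\,\F_{k_n}]\as\widehat K(\theta)$ for each $\theta\in\mathbb R^r$.
\begin{itemize}
\item[(i)] Then $\Gamma_n\to K$ stably.
\item[(ii)] If moreover $k_n=n$ and $E[\,|\Gamma_n|^2\,|\,\F_n]=O(1)$, then $\Gamma_n\to K$ in the sense of almost sure conditional convergence with respect to $(\F_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
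(i) Since $\Gamma_n$ is $\F_\infty$-measurable and $P(F\,|\,\F_{k_n})\to P(F\,|\,\F_\infty)$ in $L^1$,
\begin{equation*}
\begin{split}
E[I_F\,e^{i\theta\cdot\Gamma_n}]&=E\bigl[P(F\,|\,\F_{k_n})\,e^{i\theta\cdot\Gamma_n}\bigr]+o(1)\\
&=E\bigl[I_F\,E[e^{i\theta\cdot\Gamma_n}\,|\,\F_{k_n}]\bigr]+o(1)
\longrightarrow E[I_F\,\widehat K(\theta)].
\end{split}
\end{equation*}
Now apply the continuity theorem under $P(\,\cdot\,|\,F)$.

(ii) Take regular conditional laws of $\Gamma_n$ given $\F_n$. Outside one null set, their characteristic functions have a common Lipschitz constant and converge to $\widehat K$ at all rational points, hence at all points. Apply the continuity theorem for each $\omega$ outside this set.
\end{proof}

\end{document}
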